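\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\bde}{\overline{\delta}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
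\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Second order stability for the Soap Bubble Theorem]
{Sharp second order stability for\\ Alexandrov's Soap Bubble Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnanini and Poggesi proved that a uniformly regular closed hypersurface
$\Ga\subset\RR^N$ lies in a thin annulus if its mean curvature $H$ is
$L^1$-close to a reference constant, say $1$. We remove the uniform regularity
and strengthen the conclusion, so as to control all the principal curvatures.

Let $\Ga$ be the boundary of any bounded open set of class $C^2$, let $A$ be
its shape operator, and suppose that $\eta=\|H-1\|_{L^1(\Ga)}\le1$. We prove that
$$
|\{|A-I|>\la\}|\le C\,\eta\,\max\{\la^{-1},\la^{-1/(N-1)}\}
\quad\mbox{for all }\la>0,
$$
where $C$ depends only on $N$. For $N\ge3$ both powers of $\la$ are optimal,
and $1/(N-1)$ is exactly the largest $p$ for which $\eta$ controls $A-I$ in
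$L^p(\Ga)$. Moreover, outside a set of area $C\eta$, $\Ga$ lies in annuli of
width $C\eta$, $C\eta\log(e+1/\eta)$ or $C\eta^{2/(N-1)}$, for $N=2$, $N=3$
or $N\ge4$. For connected $\Ga$, this gives the original estimate with its
optimal rate, under an exterior sphere condition alone.
\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

By Alexandrov's \emph{Soap Bubble Theorem} \cite{Al}, spheres are the only
closed connected embedded hypersurfaces of $\RR^N$ with constant mean curvature.
Thus, if the average of the principal curvatures is constant, so is each of
them. We ask how much of this survives when the mean curvature is only close to
a constant in $L^1$, and nothing else is known about the hypersurface.

Let $\Om\subset\RR^N$, $N\ge2$, be a non-empty bounded open set with boundary
$\Ga$ of class $C^2$, and set $n=N-1$. We denote by $\nu$ the outward unit
normal, by $A=d\nu$ the shape operator, and by $H=\tr A/n$ the mean curvature.
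The reference constant is $H_0=|\Ga|/(N|\Om|)$. After a dilation,
\emph{we shall always assume that $H_0=1$}. The relevant deviations are
$$
\de=\int_\Ga(1-H)^+\,dS\ \le\ \eta=\int_\Ga|1-H|\,dS.
$$

Magnanini and Poggesi \cite[Theorem 4.1]{MP1} showed that, if $\Ga$ is connected
and $\de$ is small, then $\Ga$ lies between two concentric spheres whose radii
satisfy
\begin{equation}\label{MP}
\rho_e-\rho_i\le C\,\de^{\tau_N},
\end{equation}
with $\tau_2=\tau_3=1/2$ and $\tau_N=1/(N+2)$ for $N\ge4$. Their constants
involve the volume, the diameter, a spectral parameter, and the radii of the
uniform interior and exterior sphere conditions. In \cite{MP2} they raised
$\tau_4$ to any number below $1/2$, and $\tau_N$ to $1/(N-2)$ for $N\ge5$.
For uniformly regular domains, optimal rates are known for the uniform deviation
\cite{CV} and, by the work of Gon\c calves da Silva and Poggesi \cite{GP1}, for
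$L^r$ deviations with $r>1$ and $r\ge(2N-2)/(N+1)$. Since $H$ is bounded in a
uniformly $C^{1,1}$ class, \cite{GP1} also yields the rate $\eta^{2/n}$ in such
a class, for $N\ge4$ and bounded diameter. Sharp estimates by the $L^2$ deviation
hold under other assumptions that single out one ball \cite{KM,JMOS,BZ,FZ};
those of \cite{BZ}, for $N=3$, include second derivatives.

With no such assumption, $\Om$ may be close to several balls. This
\emph{bubbling} was quantified by Ciraolo and Maggi \cite{CM} for the uniform
deviation, by Julin and Niinikoski \cite{JN} for the $L^{N-1}$ deviation, and by
Poggesi \cite{Po} for $\de$, with constants depending on the diameter and on a
lower bound for $H$. These results do not provide sharp rates; see the survey
in \cite{GP2}.

All the estimates of this paper have constants $C$ that depend only on $N$. Set
\begin{equation}\label{omega}
\om(s)=\begin{cases}
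s&\mbox{if }N=2,\\
s\log(e+1/s)&\mbox{if }N=3,\\
s^{2/(N-1)}&\mbox{if }N\ge4,
\end{cases}
\end{equation}
and suppose for simplicity that $\de\le1$. In Theorem \ref{thm:main} we prove
that \emph{every} $\Ga$ is contained, up to a set of area $C\de$, in finitely
many annuli of width $C\om(\de)$ around unit spheres, and that it is close to
those spheres \emph{to second order}:
\begin{equation}\label{intro-weak}
|\{x\in\Ga:|A-I|>\la\}|\le C\,\frac{\de}{\la}\quad\mbox{for }0<\la\le1.
\end{equation}
If $\Ga$ is connected and satisfies the exterior sphere condition with radius
$r\le1$, we deduce that, for small $\de$, \eqref{MP} improves to
\begin{equation}\label{intro-radii}
\rho_e-\rho_i\le C\,\om(\de)/r
\end{equation}
(Corollary \ref{cor:radii}). This rate is optimal in every dimension.

Inequality \eqref{intro-weak} is a nonlinear Calder\'on--Zygmund estimate of
weak type, and one would hope that it holds for all $\la$, at least with $\eta$
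in place of $\de$. We show that this is false for $N\ge3$, because of small
pieces of periodic minimal surfaces, and we find the correct substitute. By
Theorem \ref{thm:large}, if $\eta\le1$, then the left-hand side of
\eqref{intro-weak} is at most $C\eta\,\la^{-1/n}$ for $\la\ge1$, and
\begin{equation}\label{intro-strong}
\left(\frac1{|\Ga|}\int_\Ga|A-I|^{\frac1{N-1}}\,dS\right)^{N-1}
\le\frac{C}{|\Ga|}\int_\Ga|H-1|\,dS.
\end{equation}
For $N\ge3$ and $p>1/(N-1)$, the integral of $|A-I|^p$ can be arbitrarily large,
however small $\eta$ is. To our knowledge, \eqref{intro-weak} and
\eqref{intro-strong} are the first stability estimates for the whole second
fundamental form by an $L^1$ deviation that need no a priori information on
$\Ga$.

The proof of \eqref{MP} rests on Reilly's argument \cite{Re}: the torsion
function differs from a paraboloid by a harmonic function with small Hessian.
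We keep this scheme, but we replace the torsion function by $(1-d)^2/2$, where
$d$ is a weighted distance from the boundary. We study $d$ by the volume count
that Montiel and Ros \cite{MR} used for the Heintze--Karcher inequality, and that
was made quantitative in \cite{JN}. That count involves the $n$-th power of $H$,
and the weight serves to cancel the large values of $H$. The idea of cancelling
$H$ by a Laplacian in the Jacobian of a normal map comes from Brendle's proof of
the Michael--Simon inequality \cite{Br}, which builds on \cite{Ca}. To confine
the weight to a set of area $C\de$ we solve an obstacle problem. This device,
known as partial balayage, was recently used for weak type bounds on Riesz
transforms in \cite{OSS}.

Section \ref{sec:HK} contains the construction of $d$ and the volume count. In
Section \ref{sec:estimates} we prove two linear estimates and show that
$(1-d)^2/2$ almost solves the torsion equation. The stability theorems, and the
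examples that show their optimality, are in Section \ref{sec:stability}.

\section{A Heintze--Karcher argument with an $L^1$ remainder}\label{sec:HK}

The letters $C$ and $c$ denote positive constants depending only on $N$. We
write $|\cdot|$ for volume, area, and the Frobenius norm, and
$\ka_1,\dots,\ka_n$ for the eigenvalues of $A$. Derivatives of functions defined
on a hypersurface are intrinsic. We set
$$
\bde=\de+\de^{N/n}.
$$
If $\de=0$, then $\int_\Ga dS/H\le N|\Om|$, and $\Om$ is a union of disjoint
unit balls by the equality case of the Heintze--Karcher inequality \cite{MR}.
All our results are then trivial, so we assume that $\de>0$.

We start with two tools, each of which will be used twice.

\begin{lem}[An obstacle problem]\label{lem:obstacle}
Let $S$ be a closed connected hypersurface of class $C^{1,1}$. Let $K>0$ and
$F\in L^\infty(S)$ satisfy $|\int_SF\,dS|<K|S|$. Then there is a function $w$,
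in $W^{2,p}(S)$ for all $p<\infty$, such that, almost everywhere,
$$
\De w=F+K\sign w\ \mbox{ on }\{w\ne0\},\qquad
\De w=0\ \mbox{ and }\ |F|\le K\ \mbox{ on }\{w=0\}.
$$
In particular, $\De w\le F+K$ and
\begin{equation}\label{balance}
K\,|\{w<0\}|-K\,|\{w>0\}|=\int_{\{w\ne0\}}F\,dS.
\end{equation}
If $F\le0$, then $w\ge0$.
\end{lem}

\begin{proof}
The convex functional $\int_S(\frac12|\na w|^2+Fw+K|w|)\,dS$ is coercive on
$W^{1,2}(S)$, by Poincar\'e's inequality and the assumption on $F$. A minimizer
satisfies $\De w=F+K\chi$, where $|\chi|\le1$ and $\chi=\sign w$ on $\{w\ne0\}$.
Since the metric is Lipschitz, $w\in W^{2,p}(S)$ for all $p<\infty$, and hence
$\na^2w=0$ a.e. on $\{w=0\}$. Integration of the equation gives \eqref{balance}.
If $F\le0$, replacing $w$ by $w^+$ lowers the functional, unless $w\ge0$.
\end{proof}

Let $S$ be the boundary of a bounded open set of class $C^{1,1}$. A \emph{weight}
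on $S$ is a function $w$ that, on each component of $S$, either equals $+\infty$
or belongs to $W^{2,p}$ for all $p<\infty$. A \emph{foot} of $y\in\RR^N$ is a
point $x\in\{w<\infty\}$ that minimizes $|x-y|^2+2w(x)$ on $S$.

\begin{lem}[A volume bound]\label{lem:volume}
Let $w$ be a weight on $S$, let $B\subset\{w<\infty\}$ be measurable, and let
$b\ge0$ be a measurable function with $n+\De w+2n|H|\le b$ a.e. on $B$. Then the
set of points that have a foot in $B$ at distance at most $2$ has volume at most
$$
\int_Bb^n\min\{4,\,2b/|A|\}\,dS.
$$
\end{lem}

\begin{proof}
Let $x$ be a foot of $y$, and set $t=(x-y)\cdot\nu(x)$. The first order condition
for a minimum reads
$$
y=\Phi(x,t):=x+\na w(x)-t\,\nu(x).
$$
If $\na w$ and $\nu$ are differentiable at $x$, as they are a.e., the second
order condition reads
$$
Q(x,t):=I+\na^2w(x)-t\,A(x)\ge0.
$$
The map $\Phi$ is locally in $W^{1,p}$ with $p>N$, so it preserves null sets and
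obeys the area formula \cite{MM}. Its Jacobian is $|\det Q|$.

For a.e. $x\in B$, the numbers $t\in[-2,2]$ such that $Q(x,t)\ge0$ form an
interval, possibly empty, on which $|Q|\le\tr Q\le b$ and $\det Q\le b^n$. If
$t,t'$ belong to it, then $|t-t'|\,|A|=|Q(x,t)-Q(x,t')|\le2b$. Hence its length
is at most $\min\{4,2b/|A|\}$, and the area formula gives the conclusion.
\end{proof}

The deviation $\de$ does not see large positive values of $H$. We get rid of them
by passing to a subset of $\Om$.

\begin{lem}\label{lem:reduction}
There is an open set $E\subset\Om$, with boundary $\Si$ of class $C^{1,1}$, whose
mean curvature satisfies $H\le3$ a.e. on $\Si\cap\Ga$, and such that
\begin{equation}\label{reduction}
\int_{\Si\setminus\Ga}|H-3|\,dS\le\de,\qquad
|\Si|-N|E|+|\Om\setminus E|\le\de.
\end{equation}
\end{lem}

\begin{proof}
Let $E_0$ minimize $\mathrm{Per}(E_0)-3n|E_0|$ among the subsets of $\Om$. We use
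the classical regularity theory for this problem: $E_0$ can be taken open, and
there is a compact set $Z\subset\Om$, of Hausdorff dimension at most $N-8$ and
empty for $N\le7$, such that $\pa E_0\setminus Z$ is of class $C^{1,1}$, and is
smooth with $H=3$ inside $\Om$. (See \cite{GMT} for the interior. Near $\Ga$,
$\pa E_0$ is a graph that solves an obstacle problem with a $C^2$ obstacle; see
\cite{BK,SZ,CCN}.) Inward variations give that $H\le3$ a.e. Since $|\Ga|=N|\Om|$
and $3n\ge N+1$, comparison with $\Om$ gives that
$$
|\pa E_0|-N|E_0|+|\Om\setminus E_0|\le0.
$$
If $Z$ is empty, we take $E=E_0$.

Otherwise we cut $Z$ off. Comparison with $E_0\setminus B_r(y)$ shows that
$|\pa E_0\cap B_r(y)|\le Cr^n$ for $r\le1$. Cover $Z$ by finitely many balls
$B_{r_i}(y_i)$, $y_i\in Z$, with $\sum r_i^{N-2}\le\si$ and $\si$ small. Set
$\zeta(y)=\sum\phi((y-y_i)/r_i)$, where $0\le\phi\in C_c^\infty(B_2)$ equals $1$
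on $B_1$. Then $\zeta$ has compact support in $\Om$, and
$$
\int_{\RR^N}(\zeta+|\na\zeta|+|\na^2\zeta|)\,dy
+\int_{\pa E_0}|\na\zeta|\,dS\le C\si.
$$
By Sard's theorem and the coarea formula, for some $s\in(1/2,1)$ the level set
$\{\zeta=s\}$ is smooth and transversal to $\pa E_0$, and
$$
|\{\zeta\ge s\}|+\int_{\{\zeta=s\}}(1+|A|)\,dS
+\cH^{N-2}(\pa E_0\cap\{\zeta=s\})\le C\si.
$$
Let $E$ be obtained from $E_0\cap\{\zeta<s\}$ by rounding its edge. At a small
enough scale, the rounded part has arbitrarily small area, and its contribution
to $\int|H|\,dS$ is at most $C$ times the measure of the edge. Thus
\eqref{reduction} holds if $\si$ is small.
\end{proof}

On $\Si\cap\Ga$ the normals of the two hypersurfaces agree, and so do their shape
operators a.e. We therefore use the symbols $\nu,A,H$ for both.

We now define the weighted distance. On $\Si$, let $f=(|H-1|-2)^+$. Lemma
\ref{lem:reduction} gives that
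\begin{equation}\label{small}
\int_\Si f\,dS\le2\de\quad\mbox{and}\quad\int_\Si(1-H)^+\,dS\le2\de.
\end{equation}
On each component $S$ of $\Si$ with $2n\int_Sf\,dS<|S|$, let $w\ge0$ be given by
Lemma \ref{lem:obstacle} with $F=-2nf$ and $K=1$. On the other components, set
$w=+\infty$. The set $W=\{w>0\}$ is open in $\Si$ and, since $|H|\le3+f$,
\begin{equation}\label{weight}
\begin{gathered}
|W|\le4n\de,\qquad |H|\le4\ \mbox{ a.e. on }\Si\setminus W,\\
n+\De w+2n|H|\le7n+1\ \mbox{ a.e. on }\{w<\infty\}.
\end{gathered}
\end{equation}
If $w\equiv+\infty$, then $|\Si|\le C\de$, and the isoperimetric inequality and
\eqref{reduction} give that $|\Ga|=N|\Om|\le C\bde$. In this case Theorem
\ref{thm:main} below holds with $m=0$, and the set $G$ in \eqref{defG} is
understood to be empty. Leaving this case aside, we set
$$
d(y)=\min_{x\in\Si}\sqrt{|x-y|^2+2w(x)},\quad y\in\RR^N.
$$
The function $d$ is $1$-Lipschitz and vanishes exactly on $\Si\setminus W$.

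Let $x\in\Si\setminus W$ be a foot of $y\ne x$. Since $\na w(x)=0$, we have that
$y=x-t\nu(x)$ with $|t|=d(y)$. Moreover,
\begin{equation}\label{unique}
\mbox{$x$ is the only foot of each point of the open segment from $x$ to $y$.}
\end{equation}
In fact, for $x'\ne x$, the affine function
$y'\mapsto|x'-y'|^2+2w(x')-|x-y'|^2$ is positive at $x$ and non-negative at $y$.
For a.e. such $x$ we also have that $\na^2w(x)=0$, and so $I-tA\ge0$. Set
$J(x,t)=\det(I-tA(x))$. Since $k/(1+sk)\le k$ whenever $s\ge0$ and $1+sk>0$, the
derivative of $\log J$ along the segment, oriented from $x$ to $y$, is at most
$n|H|\le4n$. Hence, if $|t|\le2$,
\begin{equation}\label{monotone}
J(x,t)\le C\,J(x,s)\quad\mbox{for all $s$ between $0$ and $t$.}
\end{equation}

For $x\in\Si\setminus W$, let $\tau(x)$ be the largest $\tau\in[0,2]$ such that
$x-t\nu(x)$ belongs to $E$ and has foot $x$ for all $t\in(0,\tau)$. Let $\tau=0$
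on $W$. We define
\begin{equation}\label{defG}
\begin{gathered}
\cR=\{x-t\nu(x):x\in\Si,\ 0<t<\tau(x)\},\\
G=\{x\in\Si\cap\Ga:\tau(x)>19/20\}.
\end{gathered}
\end{equation}
By \eqref{unique}, $(x,t)$ are coordinates on $\cR$, with volume element
$J\,dt\,dS$. Almost everywhere on $G$ we have that $\ka_i\le20/19$ and $H\ge-4$,
and hence
\begin{equation}\label{comparable}
|A|\le C\quad\mbox{and}\quad cI\le I-tA\le CI
\quad\mbox{a.e. on $G$, for }0\le t\le9/10.
\end{equation}

\begin{thm}[The volume count]\label{thm:HK}
It holds that
\begin{gather}
|E\setminus\cR|\le C\bde,\label{HK1}\\
\int_\Si\int_0^2\bigl|J\,1_{\{t<\tau\}}-[(1-t)^+]^n\bigr|\,dt\,dS\le C\bde,
\label{HK2}\\
|\Si\setminus G|+|\Ga\setminus G|\le C\bde.\label{HK3}
\end{gather}
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{near}
|(E\setminus\cR)\cap\{d<2\}|\le C\de.
\end{equation}
The points of $\{d<2\}$ with a foot in $W$ fill a volume at most $C\de$, by
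\eqref{weight} and Lemma \ref{lem:volume}. Let then $y=x-t\nu(x)\in E$, $|t|<2$,
have a foot $x\notin W$. If the open segment from $x$ to $y$ misses $\Si$, then
$0<t\le\tau(x)$. Thus $y\in\cR$, unless $y$ lies in the null set where
$t=\tau(x)$.

It remains to count the points whose segment meets $\Si$. For $\si>0$, let
$Y_\si$ be the set of those for which this happens at distance at least $\si$
from $x$, and hence in the compact set $\Si\cap\{d\ge\si\}\subset W$. Let $V_\ve$
be the $\ve$-neighborhood of that compact set, with $\ve<\si$. The segment has
length at least $\ve$ inside $V_\ve$, so \eqref{monotone} gives that
$$
J(x,t)\le\frac C\ve\left|\int_0^t1_{V_\ve}(x-s\nu(x))\,J(x,s)\,ds\right|.
$$
We integrate in $t$ and $x$. Segments with different feet are disjoint by
\eqref{unique}, and hence $|Y_\si|\le C|V_\ve|/\ve$. For small $\ve$, $V_\ve$
lies in the normal tube of half-width $\ve$ over $W$. Thus $|Y_\si|\le C|W|$, and
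\eqref{near} follows as $\si\to0$.

Let $e=J\,1_{\{t<\tau\}}-[(1-t)^+]^n$. For $t<\tau(x)$, the arithmetic-geometric
mean inequality and the bound $|H|\le4$ give that
\begin{equation}\label{AGM}
J\le(1-tH)^n\le[(1-t)^+]^n+C(1-H)^+.
\end{equation}
Hence $\iint e^+\le C\de$, by \eqref{small}. Together with \eqref{near}, this
shows that $|E\cap\{1<d<2\}|\le C\de$. The total variation of the function
$1_E\min\{(d-1)^+,1\}$ is then at most $C\de+|W|$, and Sobolev's inequality
yields that $|E\cap\{d\ge2\}|\le C\de^{N/n}$. This proves \eqref{HK1}.

Next, by \eqref{HK1} and \eqref{reduction},
$$
N\iint e=N|\cR|-|\Si|\ge|\Om\setminus E|-C\bde.
$$
Since $\iint e^+\le C\de$, we obtain \eqref{HK2} and
$|\Om\setminus E|\le C\bde$. Consequently,
$$
|\Ga|=N|\Om|\le N|\cR|+C\bde\le|\Si|+C\bde.
$$
By \eqref{HK2}, $|\{\tau\le19/20\}|\le C\bde$. On $\{\tau>19/20\}$ we have that
$H<2$ a.e., so the part of this set outside $\Ga$ has area at most $\de$, by
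\eqref{reduction}. Thus $|\Si\setminus G|\le C\bde$, and \eqref{HK3} follows from
the last display.
\end{proof}

\section{Some estimates for almost harmonic functions}\label{sec:estimates}

We shall work in the annuli
$$
D_0=\{\tfrac18<|y|<\tfrac78\},\quad
D_1=\{\tfrac14<|y|<\tfrac34\},\quad
D_2=\{\tfrac13<|y|<\tfrac23\}.
$$
We recall that a semiconvex function is twice differentiable a.e. Its
distributional Hessian is a measure, whose singular part is non-negative and
whose density is the pointwise Hessian.

The first lemma is a quantitative form of the fact that a harmonic function which
is homogeneous of degree one must be linear.

\begin{lem}\label{lem:linear}
Let $h$ be Lipschitz and semiconvex in $D_1$, with $\int_{D_2}\na h\,dy=0$. Set
$$
M=|\De h|(D_1)+\int_{D_1}|y\cdot\na h-h|\,dy.
$$
Then $\int_{D_2}|\na h|\,dy\le CM$, and
$|\{y\in D_2:|\na^2h|>s\}|\le CM/s$ for all $s>0$.
\end{lem}

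\begin{proof}
Let $P$ be the Newtonian potential of the measure $\De h$ restricted to $D_1$.
Then $g=h-P$ is harmonic in $D_1$ and $\|P\|_{W^{1,1}(D_1)}\le CM$. The
Calder\'on--Zygmund weak type $(1,1)$ inequality \cite[Chapter II]{St} gives that
$$
|\{y\in D_2:|\na^2P|>s\}|\le CM/s;
$$
here we apply it to the mollifications of $P$, whose Hessians converge a.e. in
$D_2$.

Let $\cE=y\cdot\na$, and fix a concentric annulus $D$ with
$D_2\Subset D\Subset D_1$. The function $k=\cE g-g$ is harmonic and
$\|k\|_{L^1(D_1)}\le CM$, so that $\|k\|_{C^2(D)}\le CM$. Since
$|y|^2\De=\cE^2+(N-2)\cE+\De_{\Sn}$, each derivative $g_i=\pa_ig$ satisfies
$$
\cE g_i=\pa_ik,\qquad\De_{\Sn}g_i=-(\cE+N-2)\,\pa_ik.
$$
The first equation bounds the oscillation of $g_i$ along the radii of $D$ by
$CM$, and the second does the same on its spheres. Thus $\na g$ oscillates by at
most $CM$ in $D$. Its mean on $D_2$ is that of $-\na P$, and therefore
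$|\na g|\le CM$ in $D$ and $|\na^2g|\le CM$ in $D_2$. Both claims follow.
\end{proof}

The function $\om$ in \eqref{omega} comes from the next lemma. Notice that $\om$
is increasing and that $\om(Ks)\le K\om(s)$ for $K\ge1$.

\begin{lem}\label{lem:sphere}
Let $v$ be a semiconvex function on $\Sn$ such that $\na^2v\ge-I$ and
$$
\int_{\Sn}\{|v|+(\De v)^-\}\,dS\le M\le1.
$$
Then $|v|+|\na v|^2\le C\om(M)$ wherever $v$ is differentiable.
\end{lem}

\begin{proof}
We may assume that $M>0$. The measure $\De v$ has zero integral, so its total
variation is at most $2M$. Let $\rho=M^{1/n}$, and notice that
$\rho^2\le\om(M)$. At distance $s$ from its pole, the Green's function of $\Sn$
is bounded by $C$, $C(1+|\log s|)$ or $Cs^{2-n}$, for $n=1$, $n=2$ or $n\ge3$.
By the representation formula, the mean of $|v|$ on any geodesic ball
$B_\rho(\xi)$ is then at most $C\om(M)$.

By semiconvexity, $v(\xi)$ exceeds the mean of $v$ on $B_\rho(\xi)$ by at most
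$C\rho^2$. Thus $u=C\om(M)-v$ is non-negative for a suitable $C$. Each
$\xi'\in B_\rho(\xi)$ is the midpoint of a geodesic of length at most $2\rho$
starting at $\xi$. Since $u\ge0$ and $\na^2u\le I$, we get that
$u(\xi')\ge u(\xi)/2-C\rho^2$. Averaging in $\xi'$ gives that
$u(\xi)\le C\om(M)$, and so $|v|\le C\om(M)$.

Finally, along the geodesic that leaves $\xi$ in the direction of $\na v(\xi)$,
the function $v$ has gained at least $|\na v(\xi)|^2/2$ after a length
$|\na v(\xi)|$. Hence $|\na v|^2\le4\max|v|$.
\end{proof}

We shall apply these lemmas to the difference between a paraboloid and
$$
q=\tfrac12(1-d)^2.
$$
Each function $d_x(y)=\sqrt{|x-y|^2+2w(x)}$ satisfies $\na^2d_x\le I/d_x$. In
$\{0<d<1\}$, $q$ is the maximum of the functions $[(1-d_x)^+]^2/2$. Hence it is
locally semiconvex there, with $\na^2q\ge-I/d$ and $|\na q|\le1$. By
\eqref{unique}, $q$ is differentiable at each point of $\cR$, and
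\begin{equation}\label{gradq}
\na q(x-t\nu(x))=(1-t)\,\nu(x),\qquad|\na q|^2=2q.
\end{equation}
We differentiate the first identity at the density points of
$\{(x,t):t<\tau(x)\}$. We obtain that, a.e. in $\cR\cap\{d<1\}$,
\begin{equation}\label{hessq}
(\na^2q-I)\,\nu=0,\qquad
\na^2q-I=(A-I)(I-tA)^{-1}\ \mbox{ on }T_x\Si.
\end{equation}

If $\zeta$ is Lipschitz with compact support in $\{0<d<1\}$, then
\begin{equation}\label{parts}
\left|\int_U\zeta\,\De q+\int_U\na\zeta\cdot\na q\,dy\right|
\le\int_W|\zeta|\,dS\quad\mbox{for }U=E\mbox{ and }U=\RR^N\setminus E,
\end{equation}
where the first integral is taken with respect to the measure $\De q$. For $U=E$,
it suffices to test $\De q$ with
$\zeta\min\{1,\dist(\cdot,\RR^N\setminus E)/\ve\}$, let $\ve\to0$, and recall
that $\zeta=0$ on $\Si\setminus W$. The other case follows because the two
expressions add up to zero.

Now set $L=\{1/10<d<9/10\}$ and
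$\cR^*=\{x-t\nu(x):x\in G,\ 0<t\le9/10\}$. We collect all the errors in the
measure
$$
\mu(B)=|\De q-N|(B\cap E\cap L)+|(B\cap E\cap L)\setminus\cR^*|
+\cH^n(B\cap W).
$$

\begin{thm}[An approximate torsion function]\label{thm:torsion}
It holds that $\mu(\RR^N)\le C\bde$.
\end{thm}

\begin{proof}
The last two summands are controlled by \eqref{HK1}, \eqref{HK3}, \eqref{AGM} and
\eqref{weight}. For the first one, fix a smooth function $\psi$ with
$1_{[1/10,9/10]}\le\psi\le1_{[1/20,19/20]}$, and consider the measure
$\ell=1_E\,\psi(d)\,(\De q-N)$. By \eqref{hessq}, a.e. in $\cR\cap\{d<1\}$,
$$
\De q-N=\sum_{i=1}^n\frac{\ka_i-1}{1-t\ka_i}
=\frac{n(H-1)}{1-t}+\sum_{i=1}^n\frac{t(\ka_i-1)^2}{(1-t)(1-t\ka_i)}
\ge-\frac{n(1-H)^+}{1-t}.
$$
Moreover, $\ell\ge-C\,dy$ by semiconvexity. Thus the negative part of $\ell$ has
mass at most $C\bde$, by \eqref{small}, \eqref{AGM} and \eqref{HK1}.

On the other hand, \eqref{parts}, \eqref{HK1} and \eqref{HK2} give that
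\begin{align*}
\ell(\RR^N)&\le|W|+\int_E\{(1-d)\,\psi'(d)\,|\na d|^2-N\psi(d)\}\,dy\\
&\le C\bde+|\Si|\int_0^1\{(1-t)\,\psi'(t)-N\psi(t)\}(1-t)^n\,dt.
\end{align*}
The last integrand is the derivative of $(1-t)^N\psi(t)$, so the integral
vanishes. Therefore $|\ell|(\RR^N)\le C\bde$.
\end{proof}

Where $\mu$ is small, $q$ is close to a paraboloid. We say that $y_0\in\RR^N$ is
\emph{$\ve$-admissible} if
$$
\tfrac25\le d(y_0)\le\tfrac35,\qquad
|E\cap B_{1/10}(y_0)|\ge\tfrac12|B_{1/10}|,\qquad\mu(B_2(y_0))\le\ve.
$$

\begin{lem}\label{lem:compact}
For each $\te\in(0,1/100]$ there is $\ve=\ve(N,\te)\in(0,1]$ with the following
property. If $y_0$ is $\ve$-admissible, there is a point $p$, with
$2/5\le|p-y_0|\le3/5$, such that $|(p+D_0)\setminus E|\le|D_0|/2$ and
\begin{equation}\label{rough}
\bigl|d(y)-1+|y-p|\bigr|\le\te,\qquad|\na q(y)-(y-p)|\le\te
\end{equation}
for $y\in p+D_0$. The second inequality is meant where $q$ is differentiable.
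\end{lem}

\begin{proof}
If not, there is a sequence of counterexamples, indexed by $k$, with $y_0=0$ and
$\mu_k(B_2)\to0$. Up to a subsequence, $d_k$ converges uniformly in $B_2$ to a
function $d$. Let $q=(1-d)^2/2$, and let $O$ be the component of
$B_2\cap\{1/10<d<9/10\}$ that contains $B_{1/10}$.

Each compact subset of $O$ is eventually contained in $L_k$, where $\Si_k$
coincides with $W_k$. Hence the perimeter of $E_k$ tends to zero locally in $O$.
As $O$ is connected and $E_k$ fills half of $B_{1/10}$, we infer that
$1_{E_k}\to1$ in $L^1_{loc}(O)$. By uniform semiconvexity, $\na q_k\to\na q$ a.e.
in $O$. We can thus pass to the limit in \eqref{parts} and \eqref{gradq}, and
obtain that
$$
\De q=N\quad\mbox{and}\quad|\na q|^2=2q\quad\mbox{in }O.
$$
So $q$ is smooth, and the Laplacian of the second equation gives that
$|\na^2q|^2=N=(\De q)^2/N$. Hence $\na^2q=I$ and $q=|y-p|^2/2$ for some $p$. In
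other words, $d=1-|y-p|$ in $O$, and $2/5\le|p|\le3/5$.

It follows that $O$ is an open and relatively closed subset of the annulus
$\{1/10<|y-p|<9/10\}\Subset B_2$, and so coincides with it. Finally, since $q$ is
smooth and the $q_k$ are uniformly semiconvex, $\na q_k\to\na q$ uniformly on
$p+D_0$. Thus the conclusion holds for large $k$, a contradiction.
\end{proof}

\section{Stability estimates and their optimality}\label{sec:stability}

Our main result requires neither connectedness nor smallness of the deviation.

\begin{thm}[Second order stability for the Soap Bubble Theorem]\label{thm:main}
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded open set with boundary $\Ga$ of
class $C^2$ and $H_0=1$. Set $\de=\int_\Ga(1-H)^+dS$ and
$\bde=\de+\de^{N/(N-1)}$.

Then there are points $z_1,\dots,z_m$, $m\ge0$, and disjoint measurable sets
$G_1,\dots,G_m\subset\Ga$ such that the following statements hold, with $C$
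depending only on $N$.
\begin{enumerate}[(i)]
\item The sets $G_j$ almost exhaust $\Ga$, and each is almost a unit sphere:
$$
\Bigl|\Ga\setminus\bigcup_jG_j\Bigr|+\sum_j\bigl||G_j|-|\Sn|\bigr|
+\sum_j\int_{G_j}|\nu-(x-z_j)|\,dS\le C\bde.
$$
\item For all $x\in G_j$ and $\xi\in\Sn$,
$$
\bigl||x-z_j|-1\bigr|+|\nu(x)-(x-z_j)|^2+\dist(z_j+\xi,G_j)^2\le C\om(\de).
$$
\item For all $\la\in(0,1]$,
$$
|\{x\in\Ga:|A(x)-I|>\la\}|\le C\,\bde/\la.
$$
\end{enumerate}
\end{thm}

\begin{proof}
The number $\te\le1/100$ will be fixed in Step 2, depending only on $N$. Let
$\ve$ be given by Lemma \ref{lem:compact}.

\emph{Step 1: the sets $G_j$.} Let $Y$ be the set of points of
$E\cap\{2/5\le d\le3/5\}$ that are not $\ve$-admissible. By Fubini's theorem, the
points with $\mu(B_2(y))>\ve$ fill a volume at most $C\mu(\RR^N)/\ve$. For any
other $y\in Y$, the set $E$ fills less than half of $B=B_{1/10}(y)$, and
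$\Si\cap B\subset W$. The relative isoperimetric inequality then gives that
$|E\cap B|\le C|W\cap B|$. A covering by such balls with bounded overlap and
Theorem \ref{thm:torsion} show that $|Y|\le C\bde/\ve$.

Let $p,p'$ be the centers given by Lemma \ref{lem:compact} for two admissible
points. By the second inequality in \eqref{rough}, either $p+D_0$ and $p'+D_0$
are disjoint, or $|p-p'|\le2\te$. Choose a maximal family of centers
$p_1,\dots,p_m$ with disjoint annuli. Then every admissible point lies in some
$p_j+D_2$. Set
$$
G_j=\{x\in G:x-\nu(x)/2\in p_j+D_0\},\qquad\mu_j=\mu(p_j+D_0).
$$
We have that $\mu_j\le1$ and $\sum\mu_j\le C\bde$. In particular,
$\mu_j\le C\de$.

Let $x\in G$, and suppose that $x-t\nu(x)\in p_j+D_0$ for one $t\in[1/5,4/5]$.
Since $d(x-t\nu(x))=t$, \eqref{rough} and continuity show that the same holds for
all $t\in[1/5,4/5]$, with
\begin{equation}\label{rays}
\bigl||x-t\nu(x)-p_j|-(1-t)\bigr|\le\te.
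\end{equation}
In particular, $x\in G_j$. Therefore, if $x\in G\setminus\bigcup G_j$, then
$x-t\nu(x)\in Y$ for all $t\in[2/5,3/5]$. By \eqref{comparable} and \eqref{HK3},
we conclude that
\begin{equation}\label{rest}
\Bigl|\Ga\setminus\bigcup_jG_j\Bigr|\le C\bde/\ve.
\end{equation}

\emph{Step 2: the linear estimate.} Fix $j$ and place the origin at $p_j$, so
that $D_0\subset L$. Let $z=z_j$ be the mean of $y-\na q$ on $D_2$, and set
$$
h=q-\tfrac12|y-z|^2.
$$
Then $\int_{D_2}\na h\,dy=0$, $|z|\le\te$, and $|\na h|\le2\te$ in $D_0$. The
constants in this step do not depend on $\te$.

By the relative isoperimetric inequality,
$|D_0\setminus E|\le C|W\cap D_0|\le C\mu_j$. We use \eqref{parts} with
$U=\RR^N\setminus E$ and a cut-off function $0\le\zeta\in C^1_c(D_0)$ that equals
$1$ on $D_1$. Since $\De q\ge-C$ in $D_0$, it gives that
$|\De h|(D_1\setminus E)\le C\mu_j$. By the definition of $\mu$, then,
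\begin{equation}\label{errors}
|D_0\setminus\cR^*|+|\De h|(D_1)\le C\mu_j.
\end{equation}

At a point $y=x-t\nu(x)$ of $\cR^*$, \eqref{gradq} becomes
\begin{equation}\label{gradh}
\na h(y)=\nu(x)-(x-z),\qquad h=(y-z)\cdot\na h+\tfrac12|\na h|^2.
\end{equation}
Thus $\na h$ is constant along the normal segments. By \eqref{rough} and
\eqref{rays}, the segments with $x\in G_j$ and $t\in[1/5,4/5]$ cover
$D_1\cap\cR^*$, and their parts with $t\in[2/5,3/5]$ lie in $D_2$. Setting
$X_j=\int_{G_j}|\nu-(x-z)|\,dS$, we obtain from \eqref{comparable} and
\eqref{errors} that
$$
\int_{D_1}|\na h|\,dy\le CX_j+C\mu_j,\qquad X_j\le C\int_{D_2}|\na h|\,dy.
$$
The second identity in \eqref{gradh} gives that
$|y\cdot\na h-h|\le2\te|\na h|$ in $D_1\cap\cR^*$, while $|y\cdot\na h-h|\le C$
a.e. in $D_1$. Hence the number $M$ in Lemma \ref{lem:linear} is finite and
satisfies
$$
M\le C\mu_j+C\te X_j\le C\mu_j+C\te M.
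$$
We fix $\te$ so small that the last term can be absorbed. We obtain that
$M\le C\mu_j$, and
\begin{equation}\label{linear}
X_j+\int_{D_2}(|h|+|\na h|)\,dy\le C\mu_j.
\end{equation}

\emph{Step 3: proof of (iii) and (i).} By \eqref{hessq} and \eqref{comparable},
$$
|A(x)-I|\le C\,|\na^2h(x-t\nu(x))|\quad
\mbox{for a.e. }(x,t)\in G_j\times[2/5,3/5].
$$
Lemma \ref{lem:linear} and \eqref{comparable} then give that
$|\{x\in G_j:|A-I|>\la\}|\le C\mu_j/\la$. We sum over $j$ and add \eqref{rest},
and (iii) follows.

Fix a smooth $\psi\ge0$, supported in $[2/5,3/5]$, with
$\int\psi(t)(1-t)^n\,dt=1$. Since $|d-1+|y-z||\le C|h|$ in $D_2$, \eqref{errors}
and \eqref{linear} give that
$$
\int_{G_j}\int\psi(t)\,J(x,t)\,dt\,dS
=\int_{D_2}\psi(d)\,dy+O(\mu_j)=|\Sn|+O(\mu_j).
$$
By \eqref{HK2}, the absolute differences between the left-hand sides and the
areas $|G_j|$ add up to at most $C\bde$. Together with \eqref{rest} and
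\eqref{linear}, this proves (i).

\emph{Step 4: proof of (ii).} By Fubini's theorem, \eqref{errors} and
\eqref{linear}, we can choose $r\in(2/5,3/5)$ with the following properties. At
a.e. point of $\pa B_r(z)\subset D_2$, $h$ is twice differentiable; \eqref{hessq}
holds at a.e. point of $\pa B_r(z)\cap\cR^*$; and
$$
\int_{\pa B_r(z)}\bigl(|h|+|\na h|+|\De h|+1_{D_2\setminus\cR^*}\bigr)\,dS
\le C\mu_j,
$$
where $\De h$ is the pointwise Laplacian. The function $v(\xi)=h(z+r\xi)$
satisfies $\na^2v\ge-CI$ on $\Sn$ and, a.e.,
$$
\De v=r^2\De h-r^2\,\xi\cdot\na^2h\,\xi-nr\,\xi\cdot\na h.
$$
If $z+r\xi=x-t\nu(x)\in\cR^*$, then
\begin{equation}\label{xi}
r\xi=(1-t)\,\nu(x)-\na h(z+r\xi).
\end{equation}
At a.e. such point, $\na^2h\,\nu=0$ and $|\na^2h|\le C$, so that
$|\De v|\le C(|\De h|+|\na h|)$. At the remaining points we use that
$\De v\ge-C$. Hence $\int_{\Sn}\{|v|+(\De v)^-\}\,dS\le C\mu_j$, and Lemma
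\ref{lem:sphere}, applied to $v/C$, gives that
$$
|v|+|\na v|^2\le C\om(\mu_j)\le C\om(\de).
$$

Let $x\in G_j$. By \eqref{rays}, $x-t\nu=z+r\xi$ for some $t\in[1/5,4/5]$ and
$\xi\in\Sn$, and $h$ is differentiable at that point. By \eqref{xi}, we have that
$\nu\cdot\xi>0$ and $\na v(\xi)=r(1-t)(\nu-(\nu\cdot\xi)\xi)$. Also,
$2v(\xi)=(1-t)^2-r^2$. Therefore
$$
|\nu-\xi|^2+|r+t-1|\le C\om(\de).
$$
Since $x-z=r\xi+t\nu$ and $|x-z|^2=(r+t)^2-rt|\nu-\xi|^2$, we deduce that
$$
\bigl||x-z|-1\bigr|+|x-z-\nu|^2+|x-z-\xi|^2\le C\om(\de).
$$
Every $\xi$ with $z+r\xi\in\cR^*$ arises in this way. The other directions form a
set of area at most $C\mu_j$, so each of them is within distance
$C\mu_j^{1/n}\le C\om(\de)^{1/2}$ of one of the former. (Such directions exist if
$\ve$ is small, as we may assume.) This proves (ii).
\end{proof}

We now return to \eqref{MP}. For $z\in\Om$, let $\rho_i=\min_\Ga|x-z|$ and
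$\rho_e=\max_\Ga|x-z|$.

\begin{cor}[Closeness to one sphere]\label{cor:radii}
Let $\Om$ be as in Theorem \ref{thm:main}. Suppose that $\Ga$ is connected and
that, for some $r\in(0,1]$, the ball $B_r(x+r\nu(x))$ misses $\Om$ for every
$x\in\Ga$. There is $\ve=\ve(N,r)>0$ such that, if $\de\le\ve$, then
$$
\rho_e-\rho_i\le C\,\om(\de)/r
$$
for some $z\in\Om$, with $C$ depending only on $N$.
\end{cor}

\begin{proof}
Since $|\Ga|=N|\Om|$, the isoperimetric inequality gives that $|\Om|\ge|B_1|$ and
$|\Ga|\ge|\Sn|$. Thus $m\ge1$ for small $\de$. We place the origin at $z=z_1$ and
write $\om=\om(\de)$. By Theorem \ref{thm:main} (ii), for each $\xi\in\Sn$ there
is $x\in G_1$ with $|x-\xi|^2+|\nu(x)-\xi|^2+||x|-1|\le C\om$. So the components
of $x$ and $\nu(x)$ along $\xi$ are $1+O(\om)$, and those orthogonal to $\xi$ are
$O(\sqrt\om)$.

Take $s=C_1\om/r$, with $C_1=C_1(N)$ large and $\de$ so small that $s\le r$. Then
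$$
|(1+s)\xi-(x+r\nu(x))|^2\le(r-s+C\om)^2+C\om<r^2.
$$
Hence $\pa B_{1+s}$ misses $\Ga$. As $\Ga$ is connected and contains $G_1$, we
get that $\rho_e\le1+s$. Thus $\Om\subset B_{1+s}$, and
$|B_1\setminus\Om|\le|B_{1+s}|-|\Om|\le Cs$.

Now let $x'\in\Ga$ and $p=x'+r\nu(x')$. If $|p|\le1$, then
$|B_1\setminus\Om|\ge cr^N$, which is impossible for small $\de$. So $|p|>1$.
With $\xi=p/|p|$ and $x$ as above, we have that
$$
r^2\le|x-p|^2\le(|p|-1+C\om)^2+C\om.
$$
Hence $|x'|\ge|p|-r\ge1-C\om/r$, that is, $\rho_i\ge1-C\om/r$. The ball
$B_{\rho_i}$ misses $\Ga$ and meets $\Om$, and so $z\in\Om$.
\end{proof}

For $\de>\ve$ one can bound $\rho_e-\rho_i$ by the diameter, so that Corollary
\ref{cor:radii} contains \eqref{MP}. We next deal with the large values of the
curvature, which may occur on the part of $\Ga$ discarded in Theorem
\ref{thm:main}.

\begin{thm}[Optimal integrability of the curvature]\label{thm:large}
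Let $\Om$ be as in Theorem \ref{thm:main}, and suppose that
$\eta=\int_\Ga|1-H|\,dS\le1$. Then
\begin{equation}\label{large}
\int_{\{|A-I|>1\}}|A-I|^{1/n}\,dS\le C\eta,
\end{equation}
with $C$ depending only on $N$. Consequently, \eqref{intro-strong} holds and
\begin{equation}\label{profile}
|\{x\in\Ga:|A-I|>\la\}|\le C\,\eta\,\max\{\la^{-1},\la^{-1/n}\}
\quad\mbox{for all }\la>0.
\end{equation}
\end{thm}

\begin{proof}
From Section \ref{sec:HK} we only keep the set $G$. It satisfies
$|\Ga\setminus G|\le C\eta$, its normal segments of length $1/2$ are disjoint and
obey \eqref{comparable}, and
\begin{equation}\label{nearest}
|x'-(x-t\nu(x))|\ge t\quad\mbox{for }x,x'\in G\mbox{ and }0<t<1/2.
\end{equation}
We shall use a new weight, defined on $\Ga$. Let $\te\in(0,1)$, let $T$ be a
measurable subset of $T_\te=\{x\in\Ga:\te|A|^{1/n}\ge6n\}$, and set
$$
X=\int_T|A|^{1/n}\,dS,\qquad g=\te\,|A|^{1/n}\,1_T,\qquad F=g-2n|H-1|.
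$$
Consider a component of $\Ga$, and let $\overline F$ be the mean of $F$ on it. If
$|\overline F|<3n$, let $w$ be given by Lemma \ref{lem:obstacle} with $K=3n$. If
$\overline F\le-3n$, let $w=+\infty$. If $\overline F\ge3n$, let $w$ solve
$\De w=F-\overline F$, with $w<-1$. Then, a.e. on $\{w<\infty\}$,
$$
n+\De w+2n|H|\le b:=\begin{cases}g&\mbox{where }w<0,\\
g+6n&\mbox{where }w\ge0.\end{cases}
$$
On $T$ we have that $b\le2g$ and $g^N/|A|=\te^N|A|^{1/n}$. Thus, by Lemma
\ref{lem:volume}, for any measurable $B\subset\Ga$ the points with a foot in
$B\cup\{w<0\}$ at distance at most $2$ fill a volume at most
\begin{equation}\label{captured}
C|B|+C_1\te^NX,\qquad C_1=C_1(N).
\end{equation}

Suppose for the moment that
\begin{equation}\label{apriori}
C_1\te^NX<|B_1|.
\end{equation}
We claim that $w\ge-1$. If not, let $x_0$ be a minimum point of $w$. Any foot $x$
of any $y\in B_1(x_0)$ satisfies $|x-y|^2+2w(x)\le1+2w(x_0)$, and hence
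$|x-y|\le1$ and $w(x)<0$. This contradicts \eqref{captured} with $B=\emptyset$.
In particular, no component has $\overline F\ge3n$.

Let $x\in G\cap\{w<0\}$ and $0<t<1/2$, and let $x'$ be a foot of $y=x-t\nu(x)$.
Then $|x'-y|^2+2w(x')<t^2$. Thus $|x'-y|<2$ and, by \eqref{nearest}, either
$w(x')<0$ or $x'\notin G$. These points $y$ fill a volume at least
$c\,|G\cap\{w<0\}|$. Therefore \eqref{captured}, with $B=\Ga\setminus G$, gives
that
\begin{equation}\label{upper}
|\{w<0\}|\le C\eta+C\te^NX.
\end{equation}

We now bound the same area from below. By \eqref{balance}, and since
$\overline F<0$ where $w=+\infty$,
$$
\int_{\{w\ne0\}}g\,dS\le3n\,|\{w<0\}|+2n\eta.
$$
Almost everywhere on $\{w=0\}$ we have that $g\le3n+2n|H-1|$. Since $g=0$ or
$g\ge6n$, it follows that $g\le4n|H-1|$ there. As $\int_\Ga g\,dS=\te X$,
\eqref{upper} yields that
$$
\te X\le C_2\eta+C_2\te^NX,\qquad C_2=C_2(N).
$$
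We fix $\te$ such that $C_2\te^n\le1/2$ and $4C_1C_2\te^n<|B_1|$. We have shown
that \eqref{apriori} implies that
$$
X\le2C_2\eta/\te,\quad\mbox{and hence}\quad C_1\te^NX<|B_1|/2.
$$
So $C_1\te^NX=|B_1|/2$ for no subset $T$ of $T_\te$. Since the measure
$|A|^{1/n}dS$ has no atoms, $T_\te$ itself satisfies \eqref{apriori}, and
$\int_{T_\te}|A|^{1/n}\,dS\le C\eta$. On $T_\te$ we have that $|A-I|\le2|A|$,
while $|A-I|\le C$ elsewhere. Thus \eqref{large} follows from Theorem
\ref{thm:main} (iii) with $\la=1$.

That theorem, \eqref{large} and Chebyshev's inequality give \eqref{profile}.
Inequality \eqref{intro-strong} is trivial for $n=1$. For $n\ge2$, we have that
\begin{align*}
\int_\Ga|A-I|^{1/n}\,dS
&\le C\eta+\frac1n\int_0^1\la^{\frac1n-1}\min\{|\Ga|,C\eta/\la\}\,d\la\\
&\le C\,|\Ga|^{1-1/n}\,\eta^{1/n},
\end{align*}
because $\eta\le1\le|\Ga|$.
\end{proof}

It remains to discuss optimality. For $N=2$ we have that $|A-I|=|H-1|$, and
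ellipses show that the rate in \eqref{intro-radii} is optimal. In higher
dimension we use two families of examples.

\begin{prop}[A concentrated perturbation]\label{prop:small}
Let $N\ge3$. For small $s>0$ there are smooth convex domains, with $H_0=1$ and
$\eta\le Cs^n$, such that $\rho_e-\rho_i\ge c\,\om(s^n)$ for every center $z$,
and
$$
|\{|A-I|>\la\}|\ge c\,s^n/\la\quad\mbox{for }s^n\le\la\le c.
$$
\end{prop}

\begin{proof}
Let $\xi\in\RR^n$ be normal coordinates at a point of $\Sn$, and let
$0\le\phi\le1$ be a smooth function, supported in $\{|\xi|<1/2\}$ and equal to
$1$ near $0$. Set
$$
v=a\,s^n\,\phi(\xi)\,k\bigl(\sqrt{s^2+|\xi|^2}\bigr),
$$
where $k(\rho)=\log(1/\rho)$ for $n=2$ and $k(\rho)=\rho^{2-n}$ for $n\ge3$. Then
$\|v\|_{C^2}\le Ca$. For small $a=a(N)>0$, the radial graph of $1+v$ is therefore
convex and, in suitable orthonormal frames, $A=I-\na^2v+O(|v|+|\na v|)$.

The Euclidean Laplacian of $k(\sqrt{s^2+|\xi|^2})$ is a constant multiple of
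$s^2(s^2+|\xi|^2)^{-(n+2)/2}$. Hence $\|\De v\|_{L^1}+\|v\|_{W^{1,1}}\le Cs^n$,
and so $|H_0-1|+\|H-H_0\|_{L^1}\le Cs^n$. For $s\le|\xi|\le c$ we have that
$|\na^2v|\ge cs^n|\xi|^{-n}$ and $|v|+|\na v|\le Cs^n|\xi|^{1-n}$. Thus
$|A-H_0I|\ge cs^n|\xi|^{-n}$ there, and the bound on the distribution function
follows.

The graph contains a fixed portion of the unit sphere, so that
$\rho_e-\rho_i\ge c|z|$. Also, $\rho_e-\rho_i\ge v(0)-2|z|$. Therefore
$\rho_e-\rho_i\ge c\,v(0)\ge c\,\om(s^n)$. A dilation by the factor
$H_0=1+O(s^n)$ completes the proof.
\end{proof}

Thus \eqref{intro-weak} and the rate in \eqref{intro-radii} cannot be improved.
Moreover, $\int_\Ga|A-I|\,dS\ge cs^n\log(1/s)$ in these examples, so that no
linear estimate holds in $L^1$, even for convex domains.

\begin{prop}[A small periodic minimal surface]\label{prop:large}
Let $N\ge3$ and $\ve>0$. There are a number $\gamma>0$, numbers $\la_k\to\infty$,
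and smooth bounded open sets $\Om_k$, with $H_0=1$ and $\eta\le\ve$, such that
$$
|\{x\in\pa\Om_k:|A-I|>\la_k\}|\ge\gamma\,\la_k^{-1/n}.
$$
In particular, $\int_{\pa\Om_k}|A-I|^p\,dS\to\infty$ for every $p>1/n$.
\end{prop}

\begin{proof}
Let $P$ be the product of $\RR^{N-3}$ and one of the two regions of $\RR^3$
bounded by Schwarz's primitive minimal surface. Then $\pa P$ is smooth, embedded,
minimal, not flat, and periodic in $N$ independent directions. By Sard's theorem
and the coarea formula, for large $k$ there is $\rho\in[k,2k]$ such that
$\pa B_\rho$ is transversal to $\pa P$ and
$\cH^{N-2}(\pa P\cap\pa B_\rho)\le Ck^n$. By rounding the edge of $P\cap B_\rho$,
we obtain a smooth open set $P_k$ with
$$
\int_{\pa P_k}|H|\,dS\le Ck^n,\qquad
ck^N\le|\{x\in\pa P_k:|A|>c\}|\le|\pa P_k|\le Ck^N.
$$
Fix $\si>0$, and define $\ell=\ell_k$ by $k^n\ell^{n-1}=\si$. Since $n\ge2$, both
$\ell$ and $k\ell=(\si\ell)^{1/n}$ tend to zero. The set $\ell P_k$ then shrinks
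to a point, its perimeter tends to zero, and $\int|H|\,dS\le C\si$ on its
boundary. Moreover, $|A|>c/\ell$ on a set of area at least
$$
c\,k^N\ell^n=c\,\si^{N/n}\ell^{1/n}.
$$
For the union of $\ell P_k$ and a distant unit ball, we thus have that $H_0\to1$
and $\limsup\|H-H_0\|_{L^1}\le C\si$. We choose $\si$ small, dilate this union by
the factor $H_0$, and take $\la_k=c/(2\ell)$ with $k$ large.
\end{proof}

\begin{rem}
(i) In Theorem \ref{thm:large}, $\eta$ cannot be replaced by $\de$. In fact, add
to a unit ball many tiny balls of total area $\si$, and normalize. Then
$\de\le C\si$, while $|A|$ is as large as we wish on a set of area about $\si$.
The same example shows that the exceptional set in Theorem \ref{thm:main} has the
right size.

(ii) The term $\de^{N/n}$ in $\bde$ is needed when $\de$ is large. Take a ball of
large radius $\rho$, and add tiny balls until $H_0=1$. Their total area is of
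order $\rho^N$, whereas $\de\le C\rho^n$.

(iii) By Propositions \ref{prop:small} and \ref{prop:large}, neither power of
$\la$ in \eqref{profile} can be improved. We do not claim that \eqref{profile} is
sharp when $\eta\to0$ and $\la\to\infty$ simultaneously. Also, our constants are
not explicit, unlike those in \cite{MP1}, because Lemma \ref{lem:compact} is
proved by compactness.
\end{rem}

\end{document}
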